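# The Chandrasekhar limit in a self-generated magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ gravitating relativistic fermions with spin, coupled to a self-generated magnetic field, and derive the asymptotics of the collapse threshold at every fixed fine structure constant $\alpha$. The limiting mass is strictly smaller than Chandrasekhar's for all $\alpha>0$. As $\alpha\to0$ the relative difference is $\exp(-(6\pi+o(1))/\alpha)$.

## 1. Introduction

In this paper we add a magnetic field to the model of a cold star studied by Lieb and Thirring [LT] and by Lieb and Yau [LY]. For $A\in C_0^\infty(\mathbb R^3;\mathbb R^3)$ let $B=\nabla\times A$, $\Pi=-i\nabla-A$ and $D_A=\sigma\cdot\Pi$. On $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)$ consider
$$\mathsf H_{N,A}=\sum_j\Bigl(\sqrt{D_{A,j}^2+M^2}-M\Bigr)-\kappa\,\mathcal U,\qquad \mathcal U=\sum_{i<j}|x_i-x_j|^{-1},$$
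and minimize over the field as well as over the state:
$$\mathsf E^*=\inf_A\Bigl(\inf_{\|\Psi\|=1}(\Psi,\mathsf H_{N,A}\Psi)+\beta\int|B|^2dx\Bigr),\qquad \beta=\frac1{8\pi\alpha}.$$
By scaling, $\mathsf E^*>-\infty$ exactly when $\kappa$ does not exceed
$$\kappa_N(\alpha)=\inf_{A,\ \|\Psi\|=1}\frac{(\Psi,\sum_j|D_{A,j}|\Psi)+\beta\int|B|^2}{(\Psi,\mathcal U\Psi)}.\tag{1.1}$$
Without the field, [LY] gives $N^{2/3}\kappa_N\to\frac34(3\pi^2)^{1/3}\mathsf c$, where
$$\mathsf c=\inf_{\rho\ge0}\frac{(\int\rho)^{2/3}\int\rho^{4/3}}{\mathcal C(\rho)},\qquad \mathcal C(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dxdy.\tag{1.2}$$
This is the *Chandrasekhar limit*. We determine whether the field changes it, and by how much (Theorem 5.4).

I know of no earlier treatment of this question. The estimates of Lieb, Siedentop and Solovej [LSS] give the order of (1.1) but not its constant. Erdős, Fournais and Solovej [EFS1] treat atoms with the same kinetic energy, but there $\alpha\to0$ and the field does not affect the main term. At fixed $\alpha$ the field energy and the kinetic energy scale alike. The same authors left the leading asymptotics open in the analogous non-relativistic regime [EFS2]. Self-sustained *constant* fields in a degenerate electron gas were discussed in the physics literature [LCCC].

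### Plan of the paper

Sections 2–4 concern the homogeneous gas. Section 2 shows that a nearly constant field of strength $b$ raises the pressure by about $(24\pi^2)^{-1}b^2\log(1/b)$, which exceeds the field energy when $b$ is small. The main task is to prove that no field with mean square $b^2$ does better to leading order, however rough it is. Section 3 treats small momenta, where the logarithm arises. Section 4 shows that the Fermi sphere produces no second logarithm. In Section 5 we return to (1.1).

### What is left open

I determine the exponent $6\pi/\alpha$ but not the prefactor, and the constants in the upper bound are not explicit. As in [LY], the model omits electrostatic forces and the Dirac sea. The relevant fields are exponentially weak on the scale of the Fermi momentum, the ratio being that of the Landau pole, so the result should not be read as a statement about full quantum electrodynamics.

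## 2. Homogeneous gas: Preparation

### 2.1. Toy model

In Sections 2–4 the potential $A$ is smooth and periodic with respect to some cubic lattice. We write $\langle\cdot\rangle$ for the mean over a period and $\tau$ for the trace per unit volume. The associated trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Put
$$\mathsf m(V)=\langle|V|^2\rangle^{1/2},\qquad b=\mathsf m(B),\qquad H=\Pi^2,\qquad W=\sigma\cdot B,$$
so that $D_A^2=H-W$. Constants $C$ depend neither on $A$ nor on the lattice. Define
$$P(A)=\tau(1-|D_A|)_+,\qquad p(\alpha)=\sup_A\bigl(P(A)-\beta b^2\bigr),\qquad p_0=P(0)=\frac1{12\pi^2},\tag{2.1}$$
where the supremum is also taken over all periods. Scaling gives
$$\tau(\mu-|D_A|)_+\le p(\alpha)\mu^4+\beta b^2\qquad(\mu\ge0).\tag{2.2}$$

### 2.2. Slowly varying fields

Take $A=bq^{-1}(\sin qx_3,\cos qx_3-1,0)$, for which $|B|\equiv b$. By screw symmetry $\operatorname{tr}e^{-tD_A^2}(x,x)$ does not depend on $x$. By the Feynman–Kac–Itô formula it tends, as $q\to0$, to its value for a constant field. Hence the densities of states converge, and
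$$P(A)\to\frac b{4\pi^2}\Bigl(\Lambda(0)+2\sum_{j\ge1}\Lambda(2jb)\Bigr),\qquad \Lambda(s)=\int_{\mathbb R}\bigl(1-\sqrt{s+\xi^2}\bigr)_+d\xi .$$

This is the trapezoidal sum with step $2b$ for $p_0=(4\pi^2)^{-1}\int_0^\infty\Lambda$. The function $\Lambda$ is convex, and $\Lambda''=(2s\sqrt{1-s})^{-1}\ge(2s)^{-1}$ on $(0,1)$. So for $j\le1/(2b)$ the $j$-th trapezoid exceeds the corresponding integral of $\Lambda$ by at least $b^2/(6j)$. The limit is therefore at least
$$p_0+\frac{b^2}{24\pi^2}\log\frac1{2b}.$$
Choosing $\log\frac1{2b}=\frac{3\pi}\alpha+\frac12$, we obtain

**Proposition 2.1.** *For every $\alpha>0$, $\ p(\alpha)\ge p_0\bigl(1+(16e)^{-1}e^{-6\pi/\alpha}\bigr)$.*

### 2.3. Basic estimates

Let $R_\lambda=(H+\lambda)^{-1}$, $S_\lambda=(D_A^2+\lambda)^{-1}$, $R=R_1$ and $S=S_1$. The diamagnetic inequality and the identity $S_\lambda-R_\lambda=S_\lambda WR_\lambda$ give
$$\|VR_\lambda\|_2\le C\lambda^{-1/4}\mathsf m(V),\qquad\|S_\lambda-R_\lambda\|_2\le C\lambda^{-5/4}b.\tag{2.3}$$
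For $\lambda\ge1$ and a periodic set $\Omega$ it follows that
$$\|S\mathbf 1_\Omega\|_2\le\lambda\|S_\lambda\mathbf 1_\Omega\|_2\le C\bigl(\lambda^{3/4}\mathsf m(\mathbf 1_\Omega)+\lambda^{-1/4}b\bigr).\tag{2.4}$$
This is a form of the running energy scale of [LLS]. Taking $\Omega=\mathbb R^3$ and $\lambda=1+b$ we get
$$\|S\|_2\le C(1+b)^{3/4},\qquad P(A)\le4\|S\|_2^2\le C(1+b)^{3/2}.\tag{2.5}$$
Thus $p(\alpha)$ is finite. It is convex in $\beta$, hence continuous.

From now on $0<\varepsilon\le\frac14$.

## 3. Analysis at small momenta

Define the regularized change of the trace of the resolvent,
$$\mathcal R(m)=\tau(S_{m^2}-R_{m^2})-\int_0^\infty e^{-m^2t}\bigl(2(4\pi t)^{-3/2}-\tau e^{-tH}\bigr)dt .$$
Then $\mathcal R(m)-\mathcal R(m')$ is the difference between $\tau(S_{m^2}-S_{m'^2})$ and its value at $A=0$.

Split $B=B_<+B_\circ+B_>$ pointwise, according to whether $|B|\le\varepsilon$, $\varepsilon<|B|\le\varepsilon^{-1}$ or $|B|>\varepsilon^{-1}$. Split $W$ in the same way. With Fourier coefficients $\hat B_q$, put
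$$b_\circ=\mathsf m(B_\circ),\qquad\tilde b^2=\sum_{q\ne0}\min(|q|^2,|q|^{-2})|\hat B_q|^2 .$$

**Proposition 3.1.**

(i) *$|\mathcal R(1)|\le Cb^2$ and $\mathcal R(1)\le Cb^{7/4}$.*

(ii) *$\mathcal R(1)\le(24\pi)^{-1}b^2+Cb\,(\varepsilon^{1/4}b+b_\circ+\tilde b)$.*

*Proof.* (a) *The spin term.* Let $X=S-R$. The spin trace gives $\tau(RWR)=0$, so
$$\tau X=\tau(RWSWR)=\tau(RWX).$$
By (2.3) and (2.5), $0\le\tau X\le C\min(b^2,b^{7/4})$.

Apply (2.4) with $\Omega=\{|B|>\varepsilon^{-1}\}$ and $\lambda=\varepsilon^{-1}$. Together with (2.3) it gives $\|\mathbf 1_\Omega X\|_2\le C\varepsilon^{1/4}b$. Hence
$$|\tau(RW_>X)|\le C\varepsilon^{1/4}b^2,\qquad|\tau(RW_\circ X)|\le Cbb_\circ .$$
In $\tau(RW_<X)$ substitute $X=RWR+RWX$. The second summand contributes at most $\varepsilon\|RW\|_2\|X\|_2\le C\varepsilon b^2$. In the first summand, $W_\circ$ contributes at most $Cbb_\circ$, and $W_>$ at most $C\varepsilon\langle|B_>|\rangle\le C\varepsilon^2b^2$. We are left with $\tau(RW_<RW_<R)$.

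Let $\omega$ be the Brownian bridge of duration $t$ associated with $\Delta$, and let $\Phi=\int A(x+\omega)\circ d\omega$. Denote by $d\mathsf M$ integration over $\omega$, the mean over $x$, and integration over $t$ with weight $e^{-t}(4\pi t)^{-3/2}$. The Feynman–Kac–Itô formula [S] gives
$$\tau(RW_<RW_<R)=\int\cos\Phi\,\Bigl|\int_0^tB_<(x+\omega_s)\,ds\Bigr|^2d\mathsf M .$$
This can only increase if $\Phi$ is replaced by $0$. For $A=0$ the product of the kernels of $R^2$ and $R$ is $e^{-2r}/(32\pi^2r)$. Write $\bar V=2(4-\Delta)^{-1/2}V$, which is the convolution of $V$ with a probability density. We have shown that
$$\tau X\le\frac1{16\pi}\,\mathsf m(\bar B_<)^2+Cb(\varepsilon^{1/4}b+b_\circ).\tag{3.1}$$

(b) *The orbital term.* The integral in the definition of $\mathcal R(1)$ equals
$$\mathcal L=\int\bigl(2\sin\tfrac\Phi2\bigr)^2d\mathsf M .$$
Let $\Sigma=\frac12\int\omega\times d\omega$. Lévy's formula gives $\mathbb E(e\cdot\Sigma)^2=t^2/3$ for unit vectors $e$. Therefore
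$$\int(V(x)\cdot\Sigma)^2d\mathsf M=\frac1{48\pi}\,\mathsf m(V)^2.\tag{3.2}$$

We claim that $\Phi_1=\Phi-\bar B(x)\cdot\Sigma$ satisfies $\int\Phi_1^2\,d\mathsf M\le C\tilde b^2$. Work in the Coulomb gauge, where $|\hat A_q|=|\hat B_q|/|q|$. By Parseval's identity in $x$ it suffices to treat one Fourier mode. If $|f(\omega)|\le|\omega|^n$, then
$$\mathbb E\Bigl|\int f(\omega)\cdot d\omega\Bigr|^2\le C_nt^{n+1}.$$
This follows from Itô's isometry for the martingale part and Minkowski's inequality for the drift $-\omega_s/(t-s)$. For $|q|\ge1$ use it with $n=0$. For $|q|\le1$ expand $e^{iq\cdot\omega}$ to first order. The constant term integrates to zero, the linear term gives $\hat B_q\cdot\Sigma$, and the remainder is covered by $n=2$. Since the multiplier $2(4+|q|^2)^{-1/2}$ is both $O(|q|^{-1})$ and $1+O(|q|^2)$, the claim follows.

In particular $0\le\mathcal L\le Cb^2$, which completes (i).

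Put $\Phi_\bullet=\bar B_\bullet(x)\cdot\Sigma$ for each of the three parts of $B$. Then
$$\bigl|2\sin\tfrac\Phi2-\Phi_<\bigr|\le\Phi_<^2+|\Phi_\circ|+|\Phi_1|+2|\Phi_>|^{1/2}.$$
We have $|\bar B_<|\le\varepsilon$ and $\langle|\bar B_>|\rangle\le\varepsilon b^2$. So the right side has norm at most $C(\varepsilon^{1/2}b+b_\circ+\tilde b)$ in $L^2(d\mathsf M)$. By (3.2),
$$\mathcal L\ge\frac1{48\pi}\,\mathsf m(\bar B_<)^2-Cb(\varepsilon^{1/2}b+b_\circ+\tilde b).$$
Subtracting this from (3.1) and using $\mathsf m(\bar B_<)\le b$, we get (ii). ∎

By scaling, $\mathcal R(m)$ is $m$ times the value of $\mathcal R(1)$ for the field $m^{-2}B(x/m)$. Let $0<b\le1$. Statement (i) gives $\int_0^{\sqrt b}m^2\mathcal R(m)\,dm\le Cb^2$. For $m\ge\sqrt b$, statement (ii) gives
$$m^3\mathcal R(m)\le\frac{b^2}{24\pi}+Cb\bigl(\varepsilon^{1/4}b+b_\circ(m)+\tilde b(m)\bigr).$$
Here $b_\circ(m)$ is defined by the range $\varepsilon m^2<|B|\le m^2/\varepsilon$, and $\tilde b(m)$ is defined with $|q|/m$ in place of $|q|$. Both satisfy $\int_0^\infty(\cdot)^2\,dm/m\le C_\varepsilon b^2$. The Cauchy–Schwarz inequality yields

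**Corollary 3.2.** *For $0<b\le1$,*
$$\frac2\pi\int_0^1m^2\mathcal R(m)\,dm\le\Bigl(\frac1{24\pi^2}+C\varepsilon^{1/4}\Bigr)b^2\log\frac1b+C_\varepsilon b^2 .$$

## 4. Analysis near the Fermi sphere

### 4.1. Sum rule

Define $g$ by
$$(1-\sqrt s)_+=g(s)+\frac2\pi\int_0^1\Bigl(\frac{m^2}{s+m^2}-\frac{m^2}{s+1}\Bigr)dm+c\Bigl(\frac1{s+1}-\frac1{s+4}\Bigr),$$
where $c$ is chosen so that $\int_{\mathbb R^3}g(|\xi|^2)\,d\xi=0$. By Proposition 3.1(i),
$$P(A)-p_0=\tau g(D_A^2)+\frac2\pi\int_0^1m^2\mathcal R(m)\,dm+O(b^2).\tag{4.1}$$

The singularity at $s=0$ has been removed from $g$, because
$$\frac2\pi\int_0^1\frac{m^2\,dm}{s+m^2}=\frac2\pi-\sqrt s+\frac2\pi\sqrt s\arctan\sqrt s.$$
As a function of $v=(1+s)^{-1}$, $g$ is continuous, is smooth on $[0,\frac12]$ and on $[\frac12,1]$, and is $O(v^2)$.

Define a positive symmetric measure $\nu$ on $\mathbb R^2$ by
$$\int f_1(\lambda)f_2(\lambda')\,d\nu=\sum_{j=1}^3\tau\bigl(f_1(D_A)\sigma_jf_2(D_A)\sigma_j\bigr).$$
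Its marginals are three times the density of states. Write $s=\lambda^2$ and $s'=\lambda'^2$, with the corresponding $v,v'$. Since $R$ commutes with $\sigma_j$,
$$\int(v-v')^2d\nu=\sum_j\|[S-R,\sigma_j]\|_2^2\le Cb^2.\tag{4.2}$$
Let $\mathcal Y=|s-1||s'-1|/|s-s'|$ if $1$ lies strictly between $s$ and $s'$, and $\mathcal Y=0$ otherwise. Put $Y=\int\mathcal Y\,d\nu$.

The next argument is a Dirac version of the commutator sum rules of Harrell and Stubbe [HS].

**Proposition 4.1.** *$|\tau g(D_A^2)|\le C(b^2+Y)$.*

*Proof.* Let $D(k)$ be the Bloch fibres of $D_A$. For $u\in C_0^\infty(\mathbb R)$ the function $\operatorname{Tr}\sigma_ju(D(k))$ is periodic in $k$. Differentiating in $k_j$, summing over $j$ and integrating over $k$, we get
$$\int\frac{u(\lambda)-u(\lambda')}{\lambda-\lambda'}\,d\nu=0.\tag{4.3}$$
This extends to $u\in C^1$ with $u=O(|\lambda|^{-3})$ and $u'=O(|\lambda|^{-4})$. Indeed, the difference quotients of its smooth cut-off approximations are dominated by the integrable function $C(v^2+v'^2)$.

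Take $u(\lambda)=\lambda\phi(\lambda^2)$, where
$$\phi(s)=\int_0^1t^2g(t^2s)\,dt=-\int_1^\infty t^2g(t^2s)\,dt .$$
Then $3\phi+2s\phi'=g$. Put $h=s\phi$, and let a dot denote $-d/dv=v^{-2}d/ds$. The functions $\dot h$ and $\dot\phi$ are continuous in $v$ and smooth on both halves of $[0,1]$, and $\dot\phi=O(v)$. The integrand of (4.3) equals
$$vv'\cdot(\text{mean of }\dot h)+\lambda v\,\lambda'v'\cdot(\text{mean of }\dot\phi),$$
where the means are over the segment between $v$ and $v'$.

Replace each mean by the half-sum of the end values. The error is at most $C((v-v')^2+\mathcal Y)$, the term $\mathcal Y$ coming from the corner at $v=\frac12$. By (4.2) and the symmetry of $\nu$,
$$\int vv'\dot h(v)\,d\nu+\sum_j\tau(T_1\sigma_jT_2\sigma_j)=O(b^2+Y),\qquad T_1=D_AS\dot\phi(S),\quad T_2=D_AS .$$
Symmetrizing again and using (4.2), we see that the first term is $3\tau h'(D_A^2)+O(b^2)$.

For the second term use $\sum_j\sigma_jT_2\sigma_j=2\operatorname{tr}T_2-T_2$, where $\operatorname{tr}$ is the partial trace over spin. The second term becomes
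$$-\tau(D_A^2\phi'(D_A^2))+O(\|\operatorname{tr}T_1\|_2\|\operatorname{tr}T_2\|_2).$$
Now $\operatorname{tr}(D_AR\dot\phi(R))=0$, and
$$T_1-D_AR\dot\phi(R)=D_AS\bigl(\dot\phi(S)-\dot\phi(R)\bigr)+D_AS\,WR\,\dot\phi(R).$$
Lipschitz functions of self-adjoint operators are Lipschitz in the Hilbert–Schmidt norm. So (2.3) gives $\|\operatorname{tr}T_1\|_2\le Cb$, and in the same way $\|\operatorname{tr}T_2\|_2\le Cb$. It remains to note that $3h'-s\phi'=g$. ∎

### 4.2. Resolvent with absorption

A magnetic field can trap particles, so we have no uniform bound for the resolvent of $H$ near $1$. We obtain one by adding an absorption whose rate is the local size of the field:
$$a=\bigl((8\pi)^{-1}e^{-|\cdot|}*|B|^2\bigr)^{1/2},\qquad G_z=(H-ia-z)^{-1}.$$
Then $\mathsf m(a)=b$ and $a(y)\le e^{|x-y|/2}a(x)$. The diamagnetic inequality gives $|G_{-1}(y,x)|\le e^{-r}/(4\pi r)$, where $r=|y-x|$. The transpose of $G_z$ is the same operator with $A$ replaced by $-A$. Write $\nabla_A=\nabla-iA$.

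**Proposition 4.2.** *Let $0<\eta\le\frac14$ and $|z-1-i\eta|\le\eta/2$.*

(i) *If $f$ is supported in a ball of radius $\ell\ge1$, then $\|G_zf\|^2\le C\ell\eta^{-1}\|f\|^2$.*

(ii) *$\int(|G_z(x,y)|^2+|G_z(y,x)|^2)\,dy\le C\eta^{-1}$ for almost every $x$.*

(iii) *Let $\psi_x=(G_z-G_{-1})(\cdot,x)$. If $a(x)\le1$, then*
$$\|\nabla_A(e^{-ir}\psi_x)\|^2\le C\bigl(\eta^{-1/2}+\eta^{-3/2}\|a\psi_x\|\bigr).$$

*Proof.* We use Morawetz multipliers; cf. [PV] for (i) and [BPST] for (iii). Let $z=E+i\mu$, $\Gamma=\mu+a$, $\psi=G_zf$ and $j=\operatorname{Im}\bar\psi\nabla_A\psi$. All functions below decay exponentially in $L^2$. For real weights $\theta$ and $\varphi$, integration by parts gives
$$\int\theta(|\nabla_A\psi|^2-E|\psi|^2)+\operatorname{Re}\int\bar\psi\,\nabla\theta\cdot\nabla_A\psi=\operatorname{Re}\int\theta f\bar\psi,\tag{4.4}$$
$$\int\nabla\theta\cdot j-\int\theta\Gamma|\psi|^2=\operatorname{Im}\int\theta f\bar\psi,\tag{4.5}$$
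$$\int\Bigl(\overline{\nabla_A\psi}\cdot(\nabla^2\varphi)\nabla_A\psi-\tfrac14\Delta^2\varphi\,|\psi|^2\Bigr)=\int\Gamma\,\nabla\varphi\cdot j+\operatorname{Re}\int\bar f\bigl(\nabla\varphi\cdot\nabla_A\psi+\tfrac12\Delta\varphi\,\psi\bigr)+\mathcal B.\tag{4.6}$$
The term $\mathcal B$ comes from the Lorentz force and satisfies $|\mathcal B|\le\int|B||\nabla\varphi||j|$.

Let $Q$ be a unit cube and $Q'$ its double. Identity (4.4) and Kato's inequality $-\Delta|\psi|\le E|\psi|+|f|$ imply
$$\|\nabla_A\psi\|_{L^2(Q)}+\|\psi\|_{L^\infty(Q)}\le C\bigl(\|\psi\|_{L^2(Q')}+\|f\|_{L^2(Q')}\bigr).$$
Also $\|B\|_{L^2(Q)}\le C\inf_{Q'}a$. Summing over cubes, we get for $\theta=1$ and for $\theta=1+r$
$$\|\nabla_A\psi\|\le C(\|\psi\|+\|f\|),\qquad\int\theta(a+|B|)|j|\le C\int\theta a(|\psi|^2+|f|^2).\tag{4.7}$$

(i) Let $r$ be the distance to the centre of the ball. By (4.5), $I:=\int\Gamma|\psi|^2\le\int|f||\psi|$. It suffices to prove $I\le C\ell\|f\|^2$. If $f$ vanishes where $a\le1$, then $I\le\|f\|^2$ at once. By linearity we may therefore assume that $f$ vanishes where $a>1$.

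Put $Z=\ell^{-1}\int_{r<\ell}(|\psi|^2+|\nabla_A\psi|^2)$, so that $I\le\|f\|\sqrt{\ell Z}$. Take $\varphi=\sqrt{\ell^2+r^2}$. Then $|\nabla\varphi|\le1$, $\nabla^2\varphi\ge\ell^2\varphi^{-3}$ and $-\Delta^2\varphi=15\ell^4\varphi^{-7}$. By (4.6) and (4.7),
$$\ell^{-1}\int_{r<2\ell}\bigl(|\nabla_A\psi|^2+\ell^{-2}|\psi|^2\bigr)\le C\bigl(\|f\|^2+\|f\|\sqrt{\ell Z}\bigr).$$
By (4.4) with a cut-off at scale $\ell$, the quantity $Z$ obeys the same bound. Hence $Z\le C\ell\|f\|^2$, and so $I\le C\ell\|f\|^2$.

(ii) We have $\psi_x=G_zf$ with $f=(z+1)G_{-1}(\cdot,x)$. Split $f$ into dyadic shells and apply (i). The same argument applies with $-A$.

(iii) Let $\psi=\psi_x$ and $j_r=\nabla r\cdot j$. We know that $\|\psi\|+\|\nabla_A\psi\|\le C\eta^{-1/2}$. Hence the terms of (4.4)–(4.6) containing $f$ are $O(\eta^{-1/2})$ for the weights used below. Moreover $\int(1+r)a|f|^2\le C$, because $a\le e^{r/2}$.

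Identity (4.5) with $\theta=r$ and with $\theta=r^2$ gives
$$\mu\int r|\psi|^2\le\int j_r+C\eta^{-1/2}\le C\eta^{-1},\qquad\|r\psi\|\le C\eta^{-3/2}.$$
Therefore $\mathcal E:=\eta^{-1/2}+\int(1+r)a|\psi|^2$ is bounded by the right side of (iii). Since $|E-1|\le\eta$, identity (4.4) with $\theta=1$ and with $\theta=r$ gives
$$\|\nabla_A\psi\|^2=\|\psi\|^2+O(\mathcal E),\qquad\mu\int r|\nabla_A\psi|^2=\mu\int r|\psi|^2+O(1).$$
Finally, (4.6) with $\varphi=r^2/2$ and (4.7) give
$$\|\nabla_A\psi\|^2\le\mu\int rj_r+C\mathcal E\le\mu\int r|\psi|^2+C\mathcal E\le\int j_r+C\mathcal E .$$
The left side of (iii) equals $\|\nabla_A\psi\|^2+\|\psi\|^2-2\int j_r$, which is thus at most $C\mathcal E$. ∎

By (ii),
$$\|VG_z\|_2+\|G_zV\|_2\le C\eta^{-1/2}\mathsf m(V).\tag{4.8}$$

### 4.3. Backscattering

Estimate (4.8) alone would only give $Y\le Cb^2\log(1/b)$, with a constant that spoils the exponent. We gain a small factor from the oscillation of a product of two outgoing waves. Put $w=|B|+a$, so that $\mathsf m(w)\le2b$.

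**Proposition 4.3.** *Let $\eta\le\varepsilon^2$ and let $z,z'$ be as in Proposition 4.2. Let $V,V'$ be periodic matrix functions bounded by $2w\mathbf 1_{\{w\le\varepsilon\eta\}}$. Then*
$$|\tau(G_zVG_{z'}V')|\le C\varepsilon^{1/6}b^2\eta^{-1}.$$

*Proof.* We may assume that $V$ and $V'$ are scalar. Replacing each resolvent by its difference with $G_{-1}$ costs $O(b^2\eta^{-1/2})$, by (4.8). It remains to estimate
$$\Bigl\langle V'(x)\int\tilde\psi_x(y)\,\psi_x(y)\,V(y)\,dy\Bigr\rangle_x,\tag{4.9}$$
where $\psi_x$ is built from $(A,z')$ and $\tilde\psi_x$ from $(-A,z)$. Both have squared $L^2$-norm at most $C/\eta$ in either variable. By periodicity we may exchange the mean over $x$ and the integral over $y$ with the mean over $y$ and the integral over $x$.

Let $d_x=\|\nabla_A(e^{-ir}\psi_x)\|+\|\nabla_{-A}(e^{-ir}\tilde\psi_x)\|$. We have $a\le1$ wherever $V'\ne0$. So Proposition 4.2(iii) and (4.8) give
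$$\langle|V'|^2d_x^2\rangle\le C\bigl(b^2\eta^{-1/2}+\eta^{-3/2}\cdot\varepsilon\eta\cdot b\cdot b\eta^{-1/2}\bigr)\le C\varepsilon b^2\eta^{-1}.\tag{4.10}$$

Let $T_h\psi(y)=e^{-i\int_y^{y+h}A}\psi(y+h)$, with the integral taken along the segment. Define $\tilde T_h$ in the same way with $-A$. Put $e=\nabla r$. We use three elementary inequalities:
$$\|T_hu-u\|\le|h|\|\nabla_Au\|,\qquad\|u/r\|\le2\|\nabla_Au\|,\qquad|r(y+h)-r(y)-e\cdot h|\le\frac{|h|^2}{2r}.$$
Applied to $u=e^{-ir}\psi_x$, they give, for $\ell\ge1$ and $|h|\le2\ell$,
$$\|T_h\psi_x-e^{ie\cdot h}\psi_x\|\le C\ell^2d_x.$$
The same holds for $\tilde\psi_x$. Consequently, for $|h|\le\ell$, both brackets in
$$(\tilde\psi_x\psi_x)(\cdot+h)-\tilde\psi_x\,T_{2h}\psi_x=\bigl[\tilde T_h\tilde\psi_x-e^{ie\cdot h}\tilde\psi_x\bigr]T_h\psi_x+\tilde\psi_x\bigl[e^{ie\cdot h}T_h\psi_x-T_{2h}\psi_x\bigr]$$
have $L^2$-norm at most $C\ell^2d_x$.

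In (4.9) replace $y$ by $y+h$ and average over $|h|\le\ell$. By Cauchy–Schwarz and (4.10), the brackets contribute at most $C\ell^2\varepsilon^{1/2}b^2\eta^{-1}$. What remains is
$$\Bigl\langle V'(x)\int\tilde\psi_x(y)\,\Theta(y,x)\,dy\Bigr\rangle_x,\qquad\Theta(y,x)=\int f_y(y')\psi_x(y')\,dy' .$$
Here $f_y$ is supported in the ball of radius $2\ell$ about $y$, and $|f_y(y+2h)|\le C\ell^{-3}|V(y+h)|$. Thus $\langle\|f_y\|^2\rangle\le C\ell^{-3}b^2$.

As a function of $x$, $\Theta$ is the transpose of $G_{z'}-G_{-1}$ applied to $f_y$. By Proposition 4.2(i),
$$\Bigl\langle\int|\Theta|^2dx\Bigr\rangle_y\le C\ell^{-2}b^2\eta^{-1}.$$
So the remaining term is at most $C\ell^{-1}b^2\eta^{-1}$. Choose $\ell=\varepsilon^{-1/6}$. ∎

### 4.4. Endgame

**Proposition 4.4.** *If $0<b\le\varepsilon^2$, then $Y\le C\varepsilon^{1/6}b^2\log(1/b)+C_\varepsilon b^2$.*

*Proof.* (a) Put $\zeta_\eta(s)=\eta/(s-1-i\eta)$. By residues,
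$$2\pi\mathcal Y=\operatorname{Re}\int_0^\infty\bigl(\zeta_\eta(s)-\zeta_\eta(s')\bigr)^2d\eta.\tag{4.11}$$
The part $\eta\ge\varepsilon^2$ of the right side is at most $C_\varepsilon(v-v')^2$ in modulus. There are three cases.

- If $s,s'\le4$, use $|\zeta_\eta(s)-\zeta_\eta(s')|\le|s-s'|/\eta$.
- If $s,s'\ge2$, then $\mathcal Y=0$. So this part equals minus the part $\eta\le\varepsilon^2$, whose integrand is $O((v-v')^2)$.
- Otherwise $|v-v'|\ge2/15$, and this part is bounded, because $\mathcal Y\le1$ and $|\zeta_\eta|\le1$.

Let $F_\eta=(D_A^2-1-i\eta)^{-1}$. By (4.2) and (4.11),
$$Y\le C_\varepsilon b^2+\int_0^{\varepsilon^2}|J(\eta)|\,d\eta,\qquad J(\eta)=\eta^2\sum_j\tau\bigl([F_\eta,\sigma_j]^2\bigr).\tag{4.12}$$

(b) For $\eta\le\frac14$ let $G=G_{1+i\eta}$, $U=W-ia$ and $X=F_\eta-G=F_\eta UG$. By (4.8),
$$\|X\|_2\le Cb\eta^{-3/2},\qquad\|F_\eta\mathbf 1_\Omega\|_2\le C\bigl(\eta^{-1/2}\mathsf m(\mathbf 1_\Omega)+b\eta^{-3/2}\bigr).\tag{4.13}$$
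For $\eta\le b$ we have $|J(\eta)|\le12\|\eta F_\eta\|_2^2\le12\|bF_b\|_2^2\le Cb$. So this range contributes at most $Cb^2$ to (4.12).

(c) Let $b\le\eta\le\varepsilon^2$ and $\lambda=\eta/\varepsilon$. Split $U=U_<+U_\circ+U_>$ according to whether $w\le\varepsilon\eta$, $\varepsilon\eta<w\le\lambda$ or $w>\lambda$. Let $w_\circ(\eta)=\mathsf m(U_\circ)$. Then $X=X_0+X_1+X_2$, where
$$X_0=GU_<G,\qquad X_1=XU_<G+F_\eta U_\circ G,\qquad X_2=F_\eta U_>G .$$
Since $\|U_<G\|\le\varepsilon$, we have $\|X_1\|_2\le C\eta^{-3/2}(\varepsilon b+w_\circ)$.

For $\Omega=\{w>\lambda\}$, estimate (4.13) at $\lambda$ gives
$$\|F_\eta\mathbf 1_\Omega\|_2\le\frac\lambda\eta\|F_\lambda\mathbf 1_\Omega\|_2\le C\varepsilon^{1/2}b\eta^{-3/2}.$$
Hence $\|X_2\|_1\le\|F_\eta\mathbf 1_\Omega\|_2\|UG\|_2\le C\varepsilon^{1/2}b^2\eta^{-2}$.

The operator $G$ commutes with $\sigma_j$. Therefore
$$\tau([F_\eta,\sigma_j]^2)=\tau([X_0,\sigma_j]^2)+\tau\bigl([X_1+X_2,\sigma_j][X+X_0,\sigma_j]\bigr).$$
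In the last term use $\|X+X_0\|_2\le Cb\eta^{-3/2}$ against $X_1$, and $\|X+X_0\|\le3/\eta$ against $X_2$.

With $V=[U_<,\sigma_j]$, the first term is $\tau(G^2VG^2V)$. This equals $\partial_z\partial_{z'}\tau(G_zVG_{z'}V)$ at $z=z'=1+i\eta$. Proposition 4.3 and Cauchy's estimate bound it by $C\varepsilon^{1/6}b^2\eta^{-3}$. Altogether,
$$\eta|J(\eta)|\le Cb\bigl(\varepsilon^{1/6}b+w_\circ(\eta)\bigr).$$
Since $\int_0^\infty w_\circ^2\,d\eta/\eta\le C_\varepsilon b^2$, integration over $[b,\varepsilon^2]$ finishes the proof. ∎

**Theorem 4.5.**

(i) *For every $\delta>0$ there is $C_\delta$ such that, for all smooth periodic $A$,*
$$P(A)\le p_0+\Bigl(\frac1{24\pi^2}+\delta\Bigr)b^2\log_+\frac1b+C_\delta b^2 .$$

(ii) *As $\alpha\to0$, $\ p(\alpha)-p_0=\exp(-(6\pi+o(1))/\alpha)$.*

*Proof.* Fix $\varepsilon$ small in terms of $\delta$. For $b\le\varepsilon^2$, combine (4.1), Corollary 3.2 and Propositions 4.1 and 4.4. For $b\ge\varepsilon^2$, use (2.5). This proves (i).

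Put $c_\delta=(24\pi^2)^{-1}+\delta$. If $\beta>C_\delta$, maximizing over $b$ gives
$$p(\alpha)-p_0\le c_\delta\exp\bigl(-2(\beta-C_\delta)/c_\delta\bigr).$$
Since $48\pi^2\beta=6\pi/\alpha$ and $\delta$ is arbitrary, this bound and Proposition 2.1 prove (ii). ∎

## 5. Applications to the collapse threshold

### 5.1. Preliminary remarks

Now $\alpha>0$ is fixed, constants may depend on it, and $A\in C_0^\infty$ unless stated otherwise. For a one-particle density matrix $0\le\gamma\le1$ with density $\rho_\gamma$, put
$$\mathcal T(\gamma,A)=\operatorname{Tr}\gamma|D_A|+\beta\int|B|^2,\qquad K(\alpha)=\max_{\mu\ge0}\bigl(\mu-p(\alpha)\mu^4\bigr)=\tfrac34(4p(\alpha))^{-1/3}.$$

Following [LSS], we combine two known inequalities. The first is the Birman–Koplienko–Solomyak inequality $\operatorname{Tr}(T-T')_-\le\operatorname{Tr}(T^2-T'^2)_-^{1/2}$ for $T,T'\ge0$. The second is the magnetic Lieb–Thirring inequality $\operatorname{Tr}(\Pi^2-V)_-^{1/2}\le C\int V_+^2$. Applied to the pairs $(|D_A|,\frac12|\Pi|)$ and $(|\Pi|,V)$, they give
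$$\int\rho_\gamma^{4/3}\le C\operatorname{Tr}\gamma|\Pi|\le C'\mathcal T(\gamma,A).\tag{5.1}$$

We also need two localization facts, both of which hold for periodic potentials as well. Let $\chi\in C_0^\infty$ be real and even with $\|\chi\|=1$, and let $\chi_y=\chi(\cdot-y)$. The square root is operator concave, so
$$\int\chi_y|D_A|\chi_y\,dy=\int|D_A+\sigma\cdot k|\,|\hat\chi(k)|^2dk\le|D_A|+\|\nabla\chi\|.\tag{5.2}$$

Next, the function $\frac2\pi\int_0^L(1-\cos t\lambda)t^{-2}dt$ lies between $|\lambda|-2/L$ and $|\lambda|$, and $e^{itD_A}$ has unit propagation speed. Hence, if $A=A'$ within distance $L$ of $\operatorname{supp}u$,
$$\bigl|(u,|D_A|u)-(u,|D_{A'}|u)\bigr|\le2L^{-1}\|u\|^2.\tag{5.3}$$

### 5.2. Estimate from below

**Proposition 5.1.** *Let $0<K'<K(\alpha)$. For all sufficiently large $N$, all $A$ and all $\gamma$ with $\operatorname{Tr}\gamma\le N$,*
$$\mathcal T(\gamma,A)\ge K'\mathsf c\,N^{-2/3}\,\mathcal C(\rho_\gamma).$$

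*Proof.* Fix $\theta>1$. Choose $\chi$ supported in $(-1,1)^3$ with $8\|\chi\|_\infty^2\le\theta$. Choose a smooth odd function $\varsigma$ with $\varsigma(2-t)=\varsigma(t)$ and $|\varsigma'|\le1$, such that $\varsigma(t)=t$ on almost all of $[-1,1]$. We can arrange that the folding map
$$x\mapsto y+\bigl(\varsigma(x_i-y_i)\bigr)_{i=1}^3$$
is the identity on a fixed neighbourhood of $\operatorname{supp}\chi_y$.

Let $A_y$ be the pull-back of the one-form $A$ under this map. It is smooth and periodic. Its field $B_y$ is bounded in modulus by $|B|$ at the image point, so
$$\int\langle|B_y|^2\rangle\,dy\le\int|B|^2 .$$
The reflections in the faces of the cube $y+[-1,1]^3$, combined with a Pauli matrix, commute with $D_{A_y}^2$. Hence the trace of $(\mu-|D_{A_y}|)_+$ over this cube is $8\tau(\mu-|D_{A_y}|)_+$.

Put $n(y)=\operatorname{Tr}\chi_y\gamma\chi_y=\rho_\gamma*\chi^2(y)$. Apply (5.3), and then (2.2) with $\theta\alpha$ in place of $\alpha$. For every $\mu\ge0$,
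$$\operatorname{Tr}\chi_y\gamma\chi_y|D_A|\ge(\mu-C)\,n(y)-\theta p(\theta\alpha)\mu^4-\beta\langle|B_y|^2\rangle .$$
Optimize in $\mu$, integrate over $y$ and use (5.2). After rescaling $\chi$ to $\chi^{(\ell)}=\ell^{-3/2}\chi(\cdot/\ell)$ we get
$$\mathcal T(\gamma,A)\ge\theta^{-1/3}K(\theta\alpha)\int\rho_\ell^{4/3}-CN\ell^{-1},\qquad\rho_\ell=\rho_\gamma*(\chi^{(\ell)})^2.\tag{5.4}$$

The assertion is invariant under dilations, so we may assume that $\mathcal T(\gamma,A)=N^{4/3}$. Then $\|\rho_\gamma\|_{L^{4/3}}\le CN$ by (5.1). The $L^2$-norm of $|x|^{-1}-|x-h|^{-1}$ is $C|h|^{1/2}$, so Young's inequality gives
$$|\mathcal C(\rho_\gamma)-\mathcal C(\rho_\ell)|\le CN^2\ell^{1/2}.$$
Take $\ell=N^{-1/6}$ and apply (1.2) to $\rho_\ell$ in (5.4). All errors are $o(N^{4/3})$. It remains to choose $\theta$ close to $1$, using the continuity of $p$. ∎

To pass to $N$ particles we use a variant of Lévy-Leblond's splitting of the particles into two groups [LL].

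**Proposition 5.2.** *$\liminf N^{2/3}\kappa_N(\alpha)\ge K(\alpha)\mathsf c$.*

*Proof.* We use the Fefferman–de la Llave formula [FL]
$$|x-y|^{-1}=\int\mathbf 1_{\mathcal O}(x)\mathbf 1_{\mathcal O}(y)\,d\mathcal O .$$
Here $\mathcal O$ runs over the balls with centre $z$ and radius $r$, and $d\mathcal O=dz\,dr/(\pi r^5)$.

Mark each particle independently with probability $\varepsilon$. Let $n$, $m$ and $l=n-m$ be the numbers of all, marked and unmarked particles in $\mathcal O$. Put
$$t=(\varepsilon^{-1}-1)\,m\,\mathbf 1_{\{m\ge2\}}.$$

Fix the marking and the coordinates of the marked particles. Then $t$ is fixed, and $\Psi$ is antisymmetric in the remaining variables. Let $\gamma$ be the one-particle density matrix of this conditional state. The mean of $\int(lt-\frac12t^2)\,d\mathcal O$ in this state is at most
$$\frac12\int\Bigl(\int_{\mathcal O}\rho_\gamma\Bigr)^2d\mathcal O=\mathcal C(\rho_\gamma).$$
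Apply Proposition 5.1 and average over the conditioning. If $\mathcal T$ denotes the numerator in (1.1) and $\mathbb E$ the mean over markings, we get
$$\mathcal T\ge K'\mathsf c\,N^{-2/3}\Bigl(\Psi,\int\mathbb E\bigl(lt-\tfrac12t^2\bigr)d\mathcal O\ \Psi\Bigr).\tag{5.5}$$

If $n\le1$, then $t=0$. If $n\ge2$, write $2lt-t^2=l^2-(l-t)^2$. We have $\mathbb El^2\ge(1-\varepsilon)^2n^2$ and $\mathbb E(l-t)^2\le C_\varepsilon n$. So in all cases
$$\mathbb E\bigl(lt-\tfrac12t^2\bigr)\ge\tfrac12(1-\varepsilon)^2n(n-1)-C_\varepsilon n\mathbf 1_{\{n\ge2\}}.$$
The integral in (5.5) is therefore at least $(1-\varepsilon)^2\mathcal U-C_\varepsilon\sum_j\delta_j^{-1}$, where $\delta_j$ is the distance from $x_j$ to its nearest neighbour.

As a function of $x_j$, the symmetric decreasing rearrangement of $\delta_j^{-1}$ is at most $N^{1/3}|x|^{-1}$. Rearrangement, Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ and the diamagnetic inequality give $\delta_j^{-1}\le\frac\pi2N^{1/3}|\Pi_j|$. By (5.1) we conclude that
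$$\bigl(1+C_\varepsilon N^{-1/3}\bigr)\mathcal T\ge(1-\varepsilon)^2K'\mathsf c\,N^{-2/3}(\Psi,\mathcal U\Psi).$$
Let $N\to\infty$, then $\varepsilon\to0$ and $K'\to K(\alpha)$. ∎

### 5.3. Estimate from above

**Proposition 5.3.** *$\limsup N^{2/3}\kappa_N(\alpha)\le K(\alpha)\mathsf c$.*

*Proof.* Choose a periodic $A$ with $p_A=P(A)-\beta b^2$ close to $p(\alpha)$. Let $E=\mathbf 1(|D_A|<1)$ and $n=\tau E$. Then
$$\tau(E|D_A|)+\beta b^2=n-p_A\le\tfrac34(4p_A)^{-1/3}n^{4/3}.\tag{5.6}$$
Choose also an almost minimizer $\rho=\sum_i\rho_i\mathbf 1_{Q_i}$ of (1.2) with $\int\rho=1$, where the $Q_i$ are finitely many disjoint closed cubes.

Fix $\delta>0$. Let $\mu_i=((1+\delta)N\rho_i/n)^{1/3}$, $A_i(x)=\mu_iA(\mu_ix)$ and $E_i=\mathbf 1(|D_{A_i}|<\mu_i)$. Take cut-offs $0\le\vartheta_i\le1$ with disjoint supports, equal to $1$ near $Q_i$, with $\int\vartheta_i^2\le(1+\delta)|Q_i|$. For $\chi$ with small support, independent of $N$, put
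$$A^{(N)}=\sum_i\vartheta_iA_i,\qquad\gamma=c_N\sum_i\int_{Q_i}\chi_yE_i\chi_y\,dy,$$
where $c_N$ is chosen so that $\operatorname{Tr}\gamma=N$.

The periods tend to zero as $N\to\infty$. Hence $c_N\to(1+\delta)^{-1}$, so that $0\le\gamma\le1$ for large $N$. Also $\rho_\gamma/N$ converges weakly to $\rho*\chi^2$, which gives
$$\liminf N^{-2}\mathcal C(\rho_\gamma)\ge\mathcal C(\rho*\chi^2).$$

By (5.3), in the $i$-th term of $\operatorname{Tr}\gamma|D_{A^{(N)}}|$ we may replace $A^{(N)}$ by $A_i$ at a cost $O(N)$. The function $y\mapsto\operatorname{Tr}\chi_yE_i\chi_y|D_{A_i}|$ is non-negative and periodic. By (5.2) its mean is at most $\tau(E_i|D_{A_i}|)+O(N)$. The derivatives of $\vartheta_i$ contribute $O(N)$ to the field energy. So (5.6) yields
$$\limsup N^{-4/3}\mathcal T(\gamma,A^{(N)})\le(1+\delta)^{7/3}\,\tfrac34(4p_A)^{-1/3}\int\rho^{4/3}.$$

The matrix $\gamma$ is an average of projections $\gamma'$ of rank $N$. To see this, lay out its eigenvalues as consecutive intervals in $[0,N)$, and select the eigenvectors whose intervals meet $t+\mathbb Z$, with $t$ uniform in $[0,1)$.

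For the Slater determinant of $\gamma'$, Kato's inequality and (5.1) bound the exchange term by $C\mathcal T(\gamma',A^{(N)})$. Insert these determinants in (1.1), average, and use the convexity of $\mathcal C$:
$$\mathcal T(\gamma,A^{(N)})\ge\kappa_N(\alpha)\bigl(\mathcal C(\rho_\gamma)-C\mathcal T(\gamma,A^{(N)})\bigr).$$
Let $N\to\infty$. Then shrink the support of $\chi$, let $\delta\to0$, and optimize over $\rho$ and $A$. ∎

### 5.4. Main theorem

Let $N_c(\kappa,\alpha)$ be the largest $N$ for which $\mathsf E^*>-\infty$, and let $N_c(\kappa,0)$ be the same number without a magnetic field. Propositions 2.1, 5.2 and 5.3, Theorem 4.5 and the result of [LY] quoted in Section 1 give

**Theorem 5.4.** *Let $\alpha>0$ and let $p(\alpha)$ be defined by (2.1).*

(i) *The following limits exist:*
$$\lim_{N\to\infty}N^{2/3}\kappa_N(\alpha)=\tfrac34\bigl(4p(\alpha)\bigr)^{-1/3}\mathsf c,\qquad\mathsf r(\alpha):=\lim_{\kappa\to0}\frac{N_c(\kappa,\alpha)}{N_c(\kappa,0)}=\bigl(12\pi^2p(\alpha)\bigr)^{-1/2}.$$

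(ii) *The self-generated field strictly lowers the limiting mass:*
$$0<\mathsf r(\alpha)\le\Bigl(1+\frac{e^{-6\pi/\alpha}}{16e}\Bigr)^{-1/2}<1 .$$

(iii) *The exponent in (ii) is exact:*
$$\lim_{\alpha\to0}\alpha\log\bigl(1-\mathsf r(\alpha)\bigr)=-6\pi .$$

## References

[BPST] N. Burq, F. Planchon, J. G. Stalker, A. S. Tahvildar-Zadeh, *Strichartz estimates for the wave and Schrödinger equations with potentials of critical decay*, Indiana Univ. Math. J. 53 (2004).

[EFS1] L. Erdős, S. Fournais, J. P. Solovej, *Relativistic Scott correction in self-generated magnetic fields*, J. Math. Phys. 53 (2012).

[EFS2] L. Erdős, S. Fournais, J. P. Solovej, *Stability and semiclassics in self-generated fields*, J. Eur. Math. Soc. 15 (2013).

[FL] C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986).

[HS] E. M. Harrell, J. Stubbe, *On trace identities and universal eigenvalue estimates for some partial differential operators*, Trans. Amer. Math. Soc. 349 (1997).

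[LCCC] H. J. Lee, V. Canuto, H.-Y. Chiu, C. Chiuderi, *New state of ferromagnetism in degenerate electron gas and magnetic fields in collapsed bodies*, Phys. Rev. Lett. 23 (1969).

[LL] J.-M. Lévy-Leblond, *Nonsaturation of gravitational forces*, J. Math. Phys. 10 (1969).

[LLS] E. H. Lieb, M. Loss, J. P. Solovej, *Stability of matter in magnetic fields*, Phys. Rev. Lett. 75 (1995).

[LSS] E. H. Lieb, H. Siedentop, J. P. Solovej, *Stability and instability of relativistic electrons in classical electromagnetic fields*, J. Stat. Phys. 89 (1997).

[LT] E. H. Lieb, W. Thirring, *Gravitational collapse in quantum mechanics with relativistic kinetic energy*, Ann. Physics 155 (1984).

[LY] E. H. Lieb, H.-T. Yau, *The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics*, Comm. Math. Phys. 112 (1987).

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

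[S] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.
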